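\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}

\def\Pf{\noindent{\bf Proof.\ \,}}
\def\eop{\hfill$\square$\medskip}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\Spin{\mathit{Spin}}
\def\SO{\mathit{SO}}
\def\Aut{\mathit{Aut}}
\def\half{\tfrac12}
\def\six{\tfrac1{16}}

\title{An Extremal Self-Dual Vertex Operator Superalgebra\\ of Minimal Weight Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
\smallskip
\noindent The minimal weight of a self-dual vertex operator superalgebra of
central charge $c\ne 23\frac12$ is at most $[c/24]+1$. H\"ohn, who proved this
bound, asked whether a minimal weight larger than $2$ occurs at all. We
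construct a self-dual vertex operator superalgebra of central charge
$63\frac12$ and minimal weight $3$, so that the bound is attained. It is an
orbifold of $127$ free fermions by a Frobenius group $2^{21}{:}127$ which comes
from the triple error correcting BCH code. We also show that below central
charge $59\frac12$, minimal weight $3$ can occur only for $c=48$, $56$ or $58$.

\tableofcontents

\section*{Notation and terminology}

\begin{tabular}{ll}
$D$, $d$, $d^\perp$ & A binary cyclic code, its minimum weight and that of its dual.\\
$F(n)$ & The VOSA of $n$ free fermions, of central charge $n/2$.\\
$M(h)$ & The irreducible Virasoro module of central charge $\frac12$\\
 & and highest weight $h\in\{0,\frac12,\frac1{16}\}$.\\
$\mu(V)$ & The minimal weight of $V$.\\
$U(g)$ & The irreducible $g$-twisted module of a self-dual VOA $U$.\\
$V_L$ & The VOA of an even lattice $L$.\\
VOA, VOSA & Vertex operator algebra, vertex operator superalgebra.\\
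$X[h]$ & The multiplicity space of $M(h)$ in $X$, for a fixed\\
 & Virasoro element $\omega_0$ of central charge $\frac12$.
\end{tabular}

\section{Introduction}

This article shows that the upper bound for the minimal weight of a self-dual
VOSA is attained at central charge $63\frac12$, where its value is $3$.

\medskip

Extremal VOAs and VOSAs were introduced in \cite{Ho95} as counterparts of
extremal codes and lattices, and they became better known through Witten's
proposal for three-dimensional gravity \cite{Wi}. In \cite{Ho08}, H\"ohn proved
\begin{equation}\label{bound}
\mu(V)\le [c/24]+1 \qquad (c\ne 23\half),
\end{equation}
and he posed the problem of whether self-dual VOAs or VOSAs with $\mu>2$ exist.
The moonshine module and the $\ZZ_2$-orbifolds of extremal lattices of rank $32$
and $40$ attain (\ref{bound}) with $\mu=2$. To go further one needs
$\dim V_2=1$, which rules out lattice VOAs, framed VOAs and tensor products.

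Gem\"unden and Keller \cite{GK} found lattice orbifolds in which $\dim V_2$ is
small but larger than $1$. Keller, Roberts and Roberts \cite{KRR} obtained
$\mu=4$ at $c=128$, subject to a conjecture on an anomaly; there the bound is
$6$. Fermionic orbifolds with large gaps are studied in \cite{KY}, and
non-chiral theories of gap $3$ in \cite{JT}. We have not found in the literature
an example which attains (\ref{bound}) with $\mu>2$.

\medskip

We recall the definitions, following \cite{Ho08}. A VOA is {\it strongly
rational\/} if it is simple, rational, $C_2$-cofinite, self-contragredient and of
CFT type. A simple VOSA $V$ with strongly rational even part is {\it
self-dual\/} if $V$ is its only irreducible module. If the odd part is nonzero,
we also require that the even part has the same module category as the even
part of $F(2c)$. The sum of its irreducible modules which do not occur in $V$ is
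then the {\it shadow\/} of $V$. The {\it minimal weight\/} $\mu(V)$ is the least
$h\in\frac12\ZZ$ such that $V_h$ is not contained in the Virasoro subVOA. For
unitary $V$, it is the least positive weight of a Virasoro highest weight
vector. We call $V$ {\it extremal\/} if equality holds in (\ref{bound}).

\medskip

\noindent{\bf Main Theorem I\ \,}{\sl
\begin{enumerate}
\item[(i)] There is a self-dual VOSA $V$ of central charge $63\frac12$ with
$\mu(V)=3$. Thus $V$ is extremal.
\item[(ii)] This VOSA is unitary, and
$$\sum_h \dim V_h\,q^h=1+q^2+182239\,q^3+79618905\,q^{7/2}+\cdots.$$
\end{enumerate}}

\noindent The central charge cannot be lowered by much.

\medskip

\noindent{\bf Main Theorem II\ \,}{\sl If a unitary self-dual VOSA of central
charge $c$ has minimal weight at least $3$, then $c\in\{48,56,58\}$ or
$c\ge 59\frac12$.}

\medskip

We do not decide whether any of the remaining values below $63\frac12$ occurs.
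In particular, Witten's case $c=48$ is left open.

\begin{rem}\rm
The construction combines two known operations. One is the passage from a triply
even code to a self-dual framed VOA \cite{DGH,Miy,LY}. The other is the orbifold
of a code theory by a cyclic permutation of coordinates, used for ternary codes
in \cite{GJ}. We carry out both in a single step. To reach $\dim V_2=1$, the
permutations must be transitive on the $2c$ elements of a Virasoro frame. For a
self-dual VOA this forces the order of the permutation group to be divisible by
$16$. For half-integral $c$, a group of odd order can be used, and the anomaly
is then detected on cyclic subgroups.
\end{rem}

Section~2 collects the orbifold theory which we quote. Section~3 attaches a
self-dual VOSA to a suitable cyclic code, and Section~4 applies this to BCH
codes. Section~5 is about characters.

\section{Orbifolds and commutants}

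\subsection{Orbifolds of self-dual VOAs}

Let $U$ be a self-dual VOA and $G\le\Aut(U)$ a finite solvable group. Assume
that $U(g)$ has positive lowest weight for all $g\ne1$. We use the following
facts.

\begin{enumerate}
\item[(O1)] The fixed points of a finite solvable group on a strongly rational
VOA form a strongly rational VOA \cite{CM}.
\item[(O2)] The irreducible $U^G$-submodules of $U(g)$ are the multiplicity
spaces for the projective action of $C_G(g)$, and every irreducible $U^G$-module
arises in this way \cite{DRX}.
\item[(O3)] The associativity constraint of the twisted modules is a class
$\alpha\in H^3(G,\CC^\times)$, the {\it anomaly}, compatible with restriction to
subgroups. The module category of $U^G$ is the Drinfeld center of
${\rm Vec}_G^\alpha$ \cite{DNR}.
\item[(O4)] If $g$ has order $k$, then $\alpha$ is trivial on $\langle g\rangle$
exactly when the weights of $U(g)$ lie in $\frac1k\ZZ$ \cite{EMS,EG}.
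\item[(O5)] If $\alpha$ is trivial, then $U^G$ has a self-dual conformal
extension $W=\bigoplus_g W^g$. Here $g$ runs over representatives of the
conjugacy classes, $W^1=U^G$, and $W^g$ is an irreducible $U^G$-submodule of
$U(g)$ \cite{EG,HKL}.
\end{enumerate}

\begin{lem}\label{anomaly}
Suppose that the Sylow $2$-subgroups of $G$ are elementary abelian and the other
Sylow subgroups are cyclic. If the weights of $U(g)$ lie in $\frac1{|g|}\ZZ$ for
every $g\in G$, then $\alpha$ is trivial.
\end{lem}

\Pf It is enough to restrict $\alpha$ to the Sylow subgroups, and (O4) settles
the cyclic ones. For $E=\FF_2^m$, the group $H^3(E,\CC^\times)$ is an elementary
abelian $2$-group with a basis given by the cocycles
$$(-1)^{a_ib_ic_i},\qquad (-1)^{a_ib_jc_j}\ \ (i<j),\qquad
(-1)^{a_ib_jc_l}\ \ (i<j<l).$$
Their restrictions to a subgroup $\langle a\rangle$ of order $2$ are $a_i$,
$a_ia_j$ and $a_ia_ja_l$ times the nontrivial class. These functions of $a$ are
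linearly independent over $\FF_2$. So a class which is trivial on every subgroup
of order $2$ is trivial, and (O4) applies again. \eop

\subsection{Removing a Virasoro element of central charge $\frac12$}

Suppose that a Virasoro element $\omega_0$ of a self-dual VOA $W$ generates
$M(0)$. Then $W=\bigoplus_h M(h)\otimes W[h]$, and $W[0]$ is the commutant of
$\omega_0$. The next statement is the construction by which \cite{Ho95} obtains
the shorter moonshine module; see also \cite{HM}.

\begin{prop}\label{shorten}
Let $W$ have central charge $N$, and assume that $W[0]$ contains a strongly
rational conformal subVOA. Then $W[0]\oplus W[\half]$ is a self-dual VOSA of
central charge $N-\frac12$, with shadow $W[\six]$.
\end{prop}

\Pf The VOA $W[0]$ is a finite sum of irreducible modules for the given subVOA,
so it is $C_2$-cofinite. A $C_2$-cofinite commutant of a strongly rational subVOA
in a strongly rational VOA is strongly rational \cite{Mc}. Since $M(0)$ has no
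proper extension with integral weights, $M(0)$ and $W[0]$ are each other's
commutants. As $W$ is self-dual, the three $W[h]$ are all the irreducible
$W[0]$-modules \cite{KM}, and $M(h)\mapsto W[h]$ is a braid-reversing
equivalence \cite{CKM}.

Because $2N-1\equiv-1 \pmod{16}$, the resulting category is that of the even
part of $F(2N-1)$. In it, $W[\half]$ is a simple current of order $2$, dimension
$1$ and twist $-1$. Hence $W[0]\oplus W[\half]$ is a simple VOSA \cite{CKL}. It
has no other irreducible module, since $W[\six]$ has monodromy $-1$ with
$W[\half]$. \eop

\section{Self-dual VOSAs from cyclic codes}

\subsection{Twisted modules for the lattice $D_N^+$}

Let $N$ be a multiple of $8$ and put $n=2N-1$. Let
$\epsilon_0,\dots,\epsilon_{N-1}$ be the standard basis of $\ZZ^N$, let $D_N$ be
the sublattice of vectors with even coordinate sum, and put
$s=(\half,\dots,\half)$. The lattice $L=D_N\cup(D_N+s)$ is even and unimodular,
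so $U=V_L$ is self-dual.

The boson-fermion correspondence \cite{Kac} identifies $V_{D_N}$ with the even
part of $F(2N)$. Call the fermions $\psi_0,\dots,\psi_n$, numbered so that
$\psi_{2j}$ and $\psi_{2j+1}$ belong to $\epsilon_j$. Their Virasoro elements
$\omega_0,\dots,\omega_n$ form a Virasoro frame of $U$. From now on, $F(n)$ is
the VOSA generated by $\psi_1,\dots,\psi_n$.

The compact group $\Spin(2N)$ acts on $U$ by inner automorphisms. The stabilizer
$\Spin(n)$ of $\psi_0$ fixes $\omega_0$. It acts faithfully, because its central
involution $z$ is $-1$ on $V_{D_N+s}$. Every $g\in\Spin(n)$ is conjugate in
$\Spin(n)$ to an element $\exp(2\pi i x_{(0)})$ with $x\in{\mathbb R}^N$ and
$x_0=0$. If $g$ has finite order $k$, then $kx\in D_N$, and $U(g)$ can be
identified with $V_{L+x}$, up to the sign of $x$ \cite{Li}.

\begin{de}\rm
Let $\theta_j$ be the distance from $x_j$ to $\ZZ$. The eigenvalues of $g$ on
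$\CC^{2N}$ are then the $e^{\pm2\pi i\theta_j}$. Put
$$\rho(g)=\half\sum_{j=0}^{N-1}\theta_j^2,\qquad
\rho^*(g)=\half\sum_{j=0}^{N-1}(\half-\theta_j)^2 .$$
\end{de}

\begin{lem}\label{weights}
Let $g\in\Spin(n)$ have finite order.
\begin{enumerate}
\item[(i)] The weights of $U(g)[0]$ and $U(g)[\half]$, taken with respect to
$\omega-\omega_0$, are at least $\rho(g)$.
\item[(ii)] The weights of $M(\six)\otimes U(g)[\six]$ are at least $\rho^*(g)$.
\item[(iii)] $U[0]\oplus U[\half]=F(n)$, with the natural action of $\Spin(n)$.
\end{enumerate}
\end{lem}

\Pf The subVOA $V_{2\ZZ\epsilon_0}$ has Virasoro element $\omega_0+\omega_1$.
Since $x_0=0$, it acts on $V_{L+x}$ without twist. Write $y\in L+x$ as
$(y_0,y')$. Then $V_{L+x}$ is a direct sum of spaces
$V_{(y_0+2\ZZ)\epsilon_0}\otimes H_{y'}$, where $H_{y'}$ is a Heisenberg module
of lowest weight $\half(y',y')$.

If $y\in D_N+x$, then $y_0\in\ZZ$. In this case $\omega_0$ acts through $M(0)$
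and $M(\half)$ only, and $\half(y',y')\ge\rho(g)$. If $y\in D_N+s+x$, then
$y_0\in\half+\ZZ$. In this case $V_{(y_0+2\ZZ)\epsilon_0}\cong
M(\six)\otimes M(\six)$ (see \cite{DGH}), and $\half(y,y)\ge\rho^*(g)$. The
weights for $\omega_1$ are nonnegative, so (i) and (ii) follow. For $g=1$, the
summands of the first kind add up to the even part of $F(1)\otimes F(n)$, which
gives (iii). \eop

\begin{lem}\label{types}
\begin{enumerate}
\item[(i)] Suppose that $g\in\Spin(n)$ maps to a diagonal matrix with $w>0$
entries $-1$, where $8\mid w$. Then $g$ has order $2$, the weights of $U(g)$ lie
in $\half\ZZ$, and
$$\rho(g)=w/16,\qquad \rho^*(g)=(n+1-w)/16.$$
\item[(ii)] Suppose that $g\in\Spin(n)$ has order $k>1$ prime to $6$ and maps to
a permutation matrix with $n/k$ cycles of length $k$. Then the weights of $U(g)$
lie in $\frac1k\ZZ$, and $\rho(g)=\frac n{48}(1-k^{-2})$.
\end{enumerate}
\end{lem}

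\Pf If $kx\in L$, all weights of $V_{L+x}$ are congruent to $\half(x,x)$ modulo
$\frac1k\ZZ$.

In (i), $w/2$ coordinates of $x$ lie in $\half+\ZZ$ and the others lie in $\ZZ$.
So $2x\in D_N$ and $\half(x,x)\in w/16+\half\ZZ=\half\ZZ$. The values of $\rho$
and $\rho^*$ are immediate.

In (ii), the nonzero $\theta_j$ are the numbers $i/k$ with $1\le i\le(k-1)/2$,
each taken $n/k$ times. The sum of these $i^2$ is $k(k^2-1)/24$, which gives
$\rho(g)$. This sum is divisible by $k$, because $24\mid k^2-1$. Therefore
$(kx,kx)$ is divisible by $k$. It is also even, so $\half(x,x)\in\frac1k\ZZ$.
\eop

\subsection{The construction}

\begin{de}\rm
Let $n\equiv15\pmod{16}$ be prime to $3$. A nonzero binary cyclic code $D$ of
length $n$ is {\it admissible\/} if all its weights are divisible by $8$ and no
nonidentity cyclic shift fixes a nonzero word of $D$.
\end{de}

We regard $D$ as a group of sign changes of $\psi_1,\dots,\psi_n$. Together with
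the cyclic shift, it generates a Frobenius group $D{:}n\le\SO(n)$.

\begin{lem}\label{lift}
If $D$ is admissible, then $D{:}n$ lifts isomorphically to a subgroup $G$ of
$\Spin(n)$, and the anomaly of $G$ on $U$ is trivial.
\end{lem}

\Pf By Lemma~\ref{types}(i), the preimage $\widetilde D$ of $D$ has exponent
$2$, so it is elementary abelian. Let $r$ be the lift of order $n$ of the cyclic
shift. Its centralizer in $\widetilde D$ is $\langle z\rangle$. Since $n$ is odd,
$\widetilde D=\langle z\rangle\times[\widetilde D,r]$. Take
$G=[\widetilde D,r]\langle r\rangle$.

This is a Frobenius group, so each of its elements lies in $[\widetilde D,r]$ or
is conjugate to a power of $r$. For $g\ne1$ we have $x\notin L$, so $U(g)$ has
positive lowest weight. Now apply Lemmas~\ref{types} and~\ref{anomaly}. \eop

\begin{lem}\label{fixed}
In weights less than $\min\{4,d^\perp/2\}$, the space $F(n)^G$ coincides with
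its Virasoro subVOA.
\end{lem}

\Pf The monomials in the modes $\psi_i(-m)$, $m=\frac12,\frac32,\dots$, give a
basis of $F(n)$ consisting of eigenvectors for $D$. A monomial is fixed by $D$
exactly when the indices which occur in it an odd number of times form a word of
$D^\perp$. If the weight is less than $d^\perp/2$, this word is zero. Then each
index which occurs contributes at least $\frac12+\frac32=2$ to the weight. Below
weight $4$, this leaves the vacuum and the vectors
$$\psi_i(-\tfrac32)\psi_i(-\half){\bf 1},\qquad
\psi_i(-\tfrac52)\psi_i(-\half){\bf 1}\qquad(1\le i\le n).$$
These are multiples of $\omega_i$ and $L(-1)\omega_i$. Since $r$ is transitive on
the indices, only the vacuum and the two sums over $i$ are fixed. \eop

\begin{thm}\label{general}
Let $D$ be an admissible code of length $n$, and let $p$ be the least prime
divisor of $n$. There is a self-dual VOSA $V(D)$ of central charge $n/2$ which
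contains $F(n)^G$ and satisfies
$$\mu(V(D))\ \ge\ \min\Big\{\,4,\ \frac{d^\perp}2,\ \frac d{16},\
\frac n{48}\big(1-p^{-2}\big)\Big\}.$$
\end{thm}

\Pf By Lemma~\ref{lift} and (O5), we get a self-dual VOA $W=\bigoplus_g W^g$. It
contains $\omega_0\in U^G$. Let $B$ be the even part of $F(n)$, which is the
level $1$ affine VOA for $\mathfrak{so}_n$. Then $B^G$ is a conformal subVOA of
$W[0]$, and it is strongly rational by (O1). By Proposition~\ref{shorten},
$$V(D):=W[0]\oplus W[\half]$$
is a self-dual VOSA of central charge $n/2$.

By Lemma~\ref{weights}(iii), the summand $W^1$ contributes exactly $F(n)^G$ to
$V(D)$, and Lemma~\ref{fixed} applies to this part. By Lemma~\ref{weights}(i), a
summand $W^g$ with $g\ne1$ contributes only in weights at least $\rho(g)$. The
values of $\rho(g)$ are given in Lemma~\ref{types}. \eop

\begin{prop}\label{unitary}
The VOSA $V(D)$ is unitary.
\end{prop}

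\Pf The VOA $B$ is unitary and $G$ acts on it by unitary automorphisms, so $B^G$
is unitary. A unitary strongly rational VOA is completely unitary: its modules
are unitarizable and its fusion forms are positive \cite{OA}. A simple VOSA
extension of CFT type of a completely unitary VOA is unitary \cite{CGGH}. \eop

This proposition is not used in the proof of Main Theorem~I(i).

\section{The duals of BCH codes}

For $n=2^m-1$ and $t\in\{3,4\}$, let $D(m,t)$ be the cyclic code with the words
$$\Big({\rm Tr}\,(a_1y+a_2y^3+\cdots+a_ty^{2t-1})\Big)_{y\in\FF_{2^m}^\times},
\qquad a_1,\dots,a_t\in\FF_{2^m}.$$
We need three classical facts; see \cite{MS}, Chapters 7, 9 and 15.

\begin{enumerate}
\item[(C1)] $d^\perp\ge2t+1$ (the BCH bound).
\item[(C2)] If some $a_j$ is nonzero, the weight $w$ of the word satisfies
$|w-2^{m-1}|\le(t-1)2^{m/2}$ (the Carlitz--Uchiyama bound).
\item[(C3)] A Boolean function of degree at most $e$ on $\FF_2^m$ has weight
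divisible by $2^{\lceil m/e\rceil-1}$ (Ax, McEliece).
\end{enumerate}

The functions above vanish at $y=0$. They have degree at most $2$ for $t=3$, and
at most $3$ for $t=4$. The shift $y\mapsto\gamma y$ multiplies $a_j$ by
$\gamma^{2j-1}$.

\subsection{The case $n=127$}

\begin{lem}\label{bch}
The code $D(7,3)$ is admissible and has dimension $21$. Its nonzero weights lie
between $48$ and $80$, and $d^\perp\ge7$.
\end{lem}

\Pf By (C2), $|w-64|<23$ unless $a_1=a_2=a_3=0$. By (C3), $8\mid w$. The
exponents $1$, $3$, $5$ are prime to $127$, so a nonidentity shift fixes no
nonzero word. The last claim is (C1). \eop

\noindent{\bf Proof of Main Theorem I(i).\ \,} Let $V=V(D(7,3))$, so that
$G\cong2^{21}{:}127$. Theorem~\ref{general} gives
$$\mu(V)\ \ge\ \min\Big\{4,\ \frac72,\ 3,\ \frac{336}{127}\Big\}\ >\ \frac52.$$
Since $\mu(V)\in\half\ZZ$, we get $\mu(V)\ge3$.

It remains to find a vector of weight $3$ outside the Virasoro subVOA. Put
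$x=\frac1{127}(0,1,2,\dots,63)$. Then $127x\in D_{64}$, so the corresponding
element of $\Spin(127)$ has order $127$. It has the same eigenvalues as $r$, and
hence is conjugate to $r$. As $C_G(r)=\langle r\rangle$, (O2) shows that the
irreducible $U^G$-submodules of $U(r)$ are obtained by sorting the weights
modulo $\ZZ$. Thus $W^r$ is the whole part of $V_{L+x}$ of integral weight. The
vector $y=x-\epsilon_{40}-\epsilon_{42}$ has $y_0=0$ and
$$\half(y,y)=\frac{336}{127}+1-\frac{82}{127}=3.$$
So $e^y$ is a vector of weight $3$ in $W^r[0]\subset V$, while the Virasoro
subVOA lies in $W^1$. \eop

\begin{lem}\label{shadow}
All weights of the shadow of $V(D(7,3))$ are larger than $31/16$.
\end{lem}

\Pf We have $\rho^*(1)=8$. For an involution, $\rho^*(g)\ge(128-80)/16=3$. For
$g$ of order $127$,
$$\rho^*(g)=\frac{1^2+3^2+\cdots+127^2}{8\cdot127^2}=\frac{344}{127}.$$
By Lemma~\ref{weights}(ii), the weights of $M(\six)\otimes W[\six]$ are larger
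than $2$. \eop

\subsection{Larger lengths}

\begin{cor}
Let $m\ge11$ be prime to $6$. Then $V(D(m,4))$ is a self-dual VOSA of central
charge $2^{m-1}-\frac12$ and minimal weight $4$.
\end{cor}

\Pf Here $n$ is prime to $3\cdot5\cdot7$. By (C1)--(C3), the code is admissible
with $d^\perp\ge9$ and $d>64$. So Theorem~\ref{general} gives $\mu\ge4$. The
Virasoro subVOA has dimension $2$ in weight $4$. The space $F(n)^G$ contains the
$(n-1)/2$ independent vectors $\sum_i(\omega_i)_{(-1)}\omega_{i+j}$, where
$1\le j\le(n-1)/2$ and the indices $1,\dots,n$ are read cyclically. \eop

\section{Characters}

Let $V$ be a unitary self-dual VOSA with nonzero odd part, and put $n=2c$ and
$u=q^{1/2}$. Set
$$f=\prod_{i\ge1}(1+u^{2i-1}),\qquad \tilde f=\prod_{i\ge1}(1+q^i),\qquad
P=\sum_i\dim V_{i/2}\,u^i.$$
By \cite{Ho95}, Theorem 2.2.3 (see also \cite{Ho08}, Section 1), there are
integers $a_l$, $0\le l\le[c/8]$, such that $P$ and the graded dimension $P'$ of
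the shadow are
\begin{equation}\label{char}
P=\sum_l a_l\,u^lf^{\,n-24l},\qquad
P'=\sum_l \pm\, a_l\,2^{[c]-12l}\,q^{c/8-l}\,\tilde f^{\,n-24l}.
\end{equation}
The signs will play no role.

With $\phi=uf^{-24}$, the first equation reads $Pf^{-n}=\sum a_l\phi^l$. Multiply
by $\phi^{-l-1}d\phi$ and take the residue. This shows that
\begin{equation}\label{residue}
a_l\ \hbox{ is the coefficient of $u^l$ in }\ P\,f^{\,24l-n}\,E,
\end{equation}
where
$$E=u\phi'/\phi=1-24u+24u^2-96u^3+24u^4-144u^5+96u^6-192u^7+\cdots.$$
If $\mu(V)\ge3$, then $P=1+u^4+v_6u^6+v_7u^7+\cdots$, and so
\begin{equation}\label{PE}
\begin{split}
PE={}&1-24u+24u^2-96u^3+25u^4-168u^5\\
&+(v_6+120)u^6+(v_7-24v_6-288)u^7+\cdots.
\end{split}
\end{equation}

\subsection{Central charge $63\frac12$}

\noindent{\bf Proof of Main Theorem I(ii).\ \,} Unitarity is
Proposition~\ref{unitary}. The terms $l=7$ and $l=6$ of $P'$ begin in weights
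$15/16$ and $31/16$. Lemma~\ref{shadow} therefore gives $a_7=a_6=0$. We have
\begin{align*}
f^{17}={}&1+17u+136u^2+697u^3+2669u^4+8517u^5+24361u^6+\cdots,\\
f^{41}={}&1+41u+820u^2+10701u^3+102951u^4+783059u^5\\
&+4935949u^6+26701291u^7+\cdots.
\end{align*}
By (\ref{residue}) and (\ref{PE}), the equation $a_6=0$ says that $v_6=182239$.
The equation $a_7=0$ then says that $v_7=79618905$. \eop

\subsection{Smaller central charges}

We use the integrality of the shadow. This test is due to Conway and Sloane
\cite{CS} for lattices, and it was applied to VOSAs with $c\le48$ in
\cite{Ho08}.

\medskip

\noindent{\bf Proof of Main Theorem II.\ \,} By \cite{Ho08}, Theorem 1, we have
$c\ge48$. A self-dual VOA has $c\in8\ZZ$. So we may assume that the odd part is
nonzero and that $48<c\le59$. Put $j=120-2c$, so that $2\le j\le23$. The
coefficients of $u^0,\dots,u^5$ in $f^j$ are
$$1,\quad j,\quad \tbinom j2,\quad \tbinom j3+j,\quad \tbinom j4+j^2,\quad
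\tbinom j5+j\tbinom j2+j .$$
From (\ref{residue}) and (\ref{PE}) we get
$$-a_5=168-26j+142\tbinom j2-27\tbinom j3+24\tbinom j4-\tbinom j5 .$$
The values are listed in Table~\ref{tab}.

\begin{table}[ht]
\caption{The coefficient $a_5$ for $c=60-j/2$}\label{tab}
$$\begin{array}{rr|rr|rr|rr}
j&-a_5&j&-a_5&j&-a_5&j&-a_5\\ \hline
2&258&8&4048&14&24920&20&96624\\
3&489&9&5676&15&32160&21&116823\\
4&832&10&7846&16&40984&22&140044\\
5&1307&11&10695&17&51610&23&166550\\
6&1956&12&14376&18&64266&&\\
7&2842&13&19057&19&79189&&
\end{array}$$
\end{table}

The series $P'$ has integral coefficients, and $\tilde f$ is a unit in
$\ZZ[[q]]$. By descending induction on $l$ in (\ref{char}), every number
$a_l2^{[c]-12l}$ is an integer. For $l=5$, this says that $2^{\lceil j/2\rceil}$
divides $a_5$. By the table, this holds only for $j=2$, $4$ and $8$, that is,
for $c=59$, $58$ and $56$.

If $c=59$, the fusion group of the even part of $V$ is cyclic of order $4$. The
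shadow is then the sum of two modules which are contragredient to each other.
So $\half P'$ has integral coefficients, and the same induction shows that $4$
divides $a_5=-258$. This is false. \eop

\begin{thebibliography}{CGGH}

\bibitem[CGGH]{CGGH} S.~Carpi, T.~Gaudio, L.~Giorgetti and R.~Hillier, Haploid
algebras in $C^*$-tensor categories and the Schellekens list, Comm. Math. Phys.
402 (2023).

\bibitem[CKL]{CKL} T.~Creutzig, S.~Kanade and A.~Linshaw, Simple current
extensions beyond semi-simplicity, Commun. Contemp. Math. 22 (2020).

\bibitem[CKM]{CKM} T.~Creutzig, S.~Kanade and R.~McRae, Gluing vertex algebras,
Adv. Math. 396 (2022).

\bibitem[CM]{CM} S.~Carnahan and M.~Miyamoto, Regularity of fixed-point vertex
operator subalgebras, arXiv:1603.05645.

\bibitem[CS]{CS} J.~H.~Conway and N.~J.~A.~Sloane, A new upper bound for the
minimum of an integral lattice of determinant $1$, Bull. Amer. Math. Soc. 23
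(1990).

\bibitem[DGH]{DGH} C.~Dong, R.~L.~Griess and G.~H\"ohn, Framed vertex operator
algebras, codes and the moonshine module, Comm. Math. Phys. 193 (1998).

\bibitem[DNR]{DNR} C.~Dong, S.-H.~Ng and L.~Ren, Orbifolds and minimal modular
extensions, arXiv:2108.05225.

\bibitem[DRX]{DRX} C.~Dong, L.~Ren and F.~Xu, On orbifold theory, Adv. Math. 321
(2017).

\bibitem[EG]{EG} D.~E.~Evans and T.~Gannon, Reconstruction and local extensions
for twisted group doubles, and permutation orbifolds, arXiv:1804.11145.

\bibitem[EMS]{EMS} J.~van Ekeren, S.~M\"oller and N.~R.~Scheithauer,
Construction and classification of holomorphic vertex operator algebras,
J. Reine Angew. Math. 759 (2020).

\bibitem[GJ]{GJ} D.~Gaiotto and T.~Johnson-Freyd, Holomorphic SCFTs with small
index, Canad. J. Math. 74 (2022).

\bibitem[GK]{GK} T.~Gem\"unden and C.~A.~Keller, Non-abelian orbifolds of lattice
vertex operator algebras, J. Algebra 585 (2021).

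\bibitem[HKL]{HKL} Y.-Z.~Huang, A.~Kirillov and J.~Lepowsky, Braided tensor
categories and extensions of vertex operator algebras, Comm. Math. Phys. 337
(2015).

\bibitem[HM]{HM} G.~H\"ohn and S.~M\"oller, Classification of self-dual vertex
operator superalgebras of central charge at most $24$, arXiv:2303.17190.

\bibitem[Ho95]{Ho95} G.~H\"ohn, Selbstduale Vertexoperatorsuperalgebren und das
Babymonster, thesis, Bonn 1995, Bonner Math. Schriften 286.

\bibitem[Ho08]{Ho08} G.~H\"ohn, Self-dual vertex operator superalgebras of large
minimal weight, arXiv:0801.1822.

\bibitem[JT]{JT} Z.~Ji and J.~Tian, CFTs with large Virasoro primary gaps,
arXiv:2611.23231.

\bibitem[Kac]{Kac} V.~Kac, Vertex Algebras for Beginners, second edition, Amer.
Math. Soc., 1998.

\bibitem[KM]{KM} M.~Krauel and M.~Miyamoto, A modular invariance property of
multivariable trace functions for regular vertex operator algebras, J. Algebra
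444 (2015).

\bibitem[KRR]{KRR} C.~A.~Keller, A.~W.~Roberts and J.~Roberts, CFTs with large
gap from Barnes-Wall lattice orbifolds, arXiv:2411.13646.

\bibitem[KY]{KY} K.~Kawabata and S.~Yahagi, Orbifolds of chiral fermionic CFTs
and their duality, arXiv:2409.12527.

\bibitem[Li]{Li} H.~Li, Local systems of twisted vertex operators, vertex
operator superalgebras and twisted modules, Contemp. Math. 193 (1996).

\bibitem[LY]{LY} C.~H.~Lam and H.~Yamauchi, On the structure of framed vertex
operator algebras and their pointwise frame stabilizers, Comm. Math. Phys. 277
(2008).

\bibitem[Mc]{Mc} R.~McRae, On rationality for $C_2$-cofinite vertex operator
algebras, arXiv:2108.01898.

\bibitem[Miy]{Miy} M.~Miyamoto, A new construction of the moonshine vertex
operator algebra over the real number field, Ann. of Math. 159 (2004).

\bibitem[MS]{MS} F.~J.~MacWilliams and N.~J.~A.~Sloane, The Theory of
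Error-Correcting Codes, North-Holland, 1977.

\bibitem[OA]{OA} OpenAI, Strongly rational unitary vertex operator algebras and
conformal nets, preprint, September 2026, github.com/openai/math.

\bibitem[Wi]{Wi} E.~Witten, Three-dimensional gravity revisited,
arXiv:0706.3359.

\end{thebibliography}

\end{document}
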